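\documentclass[11pt]{amsart}
\usepackage{amssymb,array,hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\newcommand\cN{\mathcal{N}}\newcommand\cO{\mathcal{O}}\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}\newcommand\cU{\mathcal{U}}\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}\newcommand\cX{\mathcal{X}}\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\CC{\mathbb{C}}\newcommand\GG{\mathbb{G}}\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}\newcommand\bA{\mathbb{A}}
\newcommand\SM{\overline{\mathcal{M}}}
\newcommand\git{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
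\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Good moduli spaces for $A_k$-stable curves]{A short construction of good moduli spaces for $A_k$-stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an algebraic stack has a proper good moduli space if closed limits of arcs exist and are unique, in a sense measured by \'etale quotient charts. For $A_k$-stable curves, uniqueness follows by rescaling coordinates on a deformation space. This gives a short proof of the theorem of Alper and Smyth that the stacks of $A_k$-stable and $A_k^+$-stable curves have proper good moduli spaces for $k=2,3,4$.
\end{abstract}

\maketitle

\section{Introduction}

The first three steps of the log minimal model program for $\overline{M}_{g,n}$ are modeled by open immersions of stacks of curves
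$$\SM_{g,n}(A_k^-)\hookrightarrow \SM_{g,n}(A_k)\hookleftarrow \SM_{g,n}(A_k^+),\qquad k=2,3,4,$$
where $\SM_{g,n}(A_2^-)=\SM_{g,n}$ and $\SM_{g,n}(A_{k+1}^-)=\SM_{g,n}(A_k^+)$.\footnote{These stacks were introduced in \cite{ASW}. Like \cite{AFS}, we use the definitions in their published form \cite{AFSW}. There the three stacks are denoted $\SM_{g,n}(\alpha+\epsilon)$, $\SM_{g,n}(\alpha)$, $\SM_{g,n}(\alpha-\epsilon)$, with $\alpha=9/11,\,7/10,\,2/3$ for $k=2,3,4$.} In Section 3, we give a new proof of the following theorem of Alper and Smyth \cite{AS}, which appeared in print in their work with Fedorchuk \cite{AFS}. For $n=0$ and $k\le 3$, the spaces had been obtained from geometric invariant theory (GIT) by Hassett and Hyeon \cite{HH1,HH2}.

\begin{thmA}
Let $k\in\{2,3,4\}$, $2g-2+n>0$ and $(g,n)\ne(2,0)$. Then each of $\SM_{g,n}(A_k)$ and $\SM_{g,n}(A_k^+)$ has a good moduli space, which is a proper algebraic space.
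\end{thmA}

The proof in \cite{AS,AFS} first constructs good moduli spaces for the complements of $\SM_{g,n}(A_k^-)$ and $\SM_{g,n}(A_k^+)$. This takes an induction on the genus, finite covers of these strata built from gluing maps and projective bundles, and a descent theorem for finite covers. A further theorem then passes from the strata to the whole stack. Our proof has none of these steps. It rests on the following criterion, proved in Section 2; charts and arcs are defined below.

\begin{thmB}
Let $\cX$ be a stack with a chosen chart $f_x:(\cW_x,w_x)\to\cX$ at each closed point $x$. Suppose that:
\begin{enumerate}
\item There is a morphism $\cY\to\cX$ from a universally closed stack whose image contains every closed point.
\item For any closed points $x,x'$, there is a dense open substack $\cX^\circ\subseteq\cX$ with the following property. Let $u$, $u'$ be arcs in $\cW_x$, $\cW_{x'}$ centered at $w_x$, $w_{x'}$, and let $\theta:f_xu(\eta)\to f_{x'}u'(\eta)$ be an isomorphism of points of $\cX^\circ$. Then $x=x'$, and $\theta$ lifts to an isomorphism $u(\eta)\to u'(\eta)$.
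\end{enumerate}
Then $\cX$ has a proper good moduli space $X$. Moreover, finitely many of the charts, suitably shrunk, form the pullback of an \'etale cover of $X$.
\end{thmB}

\subsection*{Sketch of proof}
Let $\cW\to\cX$ be a chart with affine quotient $W$. Using Zariski's Main Theorem, we show that the hypotheses of Theorem B make $\cW\to\cX\times W$ a closed immersion after shrinking. The spaces $W$ then glue to a separated algebraic space.

A closed point $C$ of $\SM_{g,n}(A_k)$ consists of an $A_k^-$-stable core and some copies of the curve $y^2=x^{k+1}$. Varying the core gives hypothesis (1). Each copy of $y^2=x^{k+1}$ carries a $\GG_m$-action. Its weights are positive on the deformations of the singularity and nonpositive on the remaining deformations of $C$. We use these actions to rescale a general arc through $C$, so that its center becomes a curve in which each copy is replaced by a curve $y^2=x^{k+1}+a_2x^{k-1}+\dots+a_{k+1}$ with $a\neq0$. The new center is closed in $\SM_{g,n}(A_k^-)$ and determines $C$. Hypothesis (2) then follows because the good moduli space of $\SM_{g,n}(A_k^-)$ is separated, by induction on $k$.

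As in \cite{AS,AFS}, we take the local description of the stacks as known (Theorem \ref{thm-input}). Its hardest part, the computation of GIT chambers, is needed here only in the last paragraph of the proof, to pass to $\SM_{g,n}(A_k^+)$.

Several ideas come from earlier work. Hypothesis (2) refines the weak separatedness of Alper, Smyth and van der Wyck \cite{ASW}, who also deduce uniqueness of $A_k$-stable limits from uniqueness of $A_k^-$-stable limits. What we add is the lifting of $\theta$, and the fact that with it uniqueness of limits produces the moduli space. The rescaling is the weighted blow-up of local stable reduction \cite{Has}. The morphism $\cW\to\cX\times W$ is used by Alper, Hall and Rydh \cite{AHR}. Lemma \ref{lem-descent} condenses the groupoid argument of \cite{AS}, which is modeled on \cite{KM}; it also gives the general criterion of \cite{AS} (Corollary \ref{cor-AS}).

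The other available method is the theorem of Alper, Halpern-Leistner and Heinloth \cite{AHH} on $\Theta$-complete and $S$-complete stacks, which we do not use. Gori, Modin and Pernice \cite{GMP} apply it to stacks of curves with $A_r$-singularities, $r\le5$, which belong to the log minimal model program when $r\le3$. Their proof of $S$-completeness also works generically and replaces singularities by hyperelliptic curves. Their proof of $\Theta$-completeness is a separate induction on the genus, which has no counterpart here.

\subsection*{Notation}
We write $\CC$ for any algebraically closed field of characteristic $0$. Stacks are algebraic, quasi-separated and, except for the stack of all curves, of finite type over $\CC$. Closures carry the reduced structure.

Let $O=\bigcup_m\CC[[t^{1/m}]]$, with algebraically closed fraction field $F$. An \emph{arc} in $\cX$ is a morphism $u:\Spec O\to\cX$. It has a \emph{center} $u(0)\in\cX(\CC)$ and a \emph{generic point} $u(\eta)\in\cX(F)$. Every $\CC$-point is the center of an arc with generic point in a prescribed dense open substack. An arc lifts uniquely along a representable \'etale morphism once its center is lifted.

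\begin{defn}
A \emph{chart} at a closed point $x\in\cX$ is an affine \'etale morphism $f:\cW=[U/G]\to\cX$, with $U$ affine and $G$ reductive, together with a fixed point $w\in U$ such that $f(w)=x$ and $G\to\Aut(x)$ is an isomorphism. We write $\varphi:\cW\to W=U\git G$ for the quotient and put $\bar w=\varphi(w)$. To \emph{shrink} the chart is to restrict it to an affine open neighborhood of $\bar w$ in $W$.
\end{defn}

Charts are the \'etale GIT presentations of \cite{AS}. A stack covered by charts has affine diagonal. Under a representable \'etale morphism, every point lying over a closed point is closed.

We use the basic properties of a good moduli space $\cX\to X$ from \cite{Alp}. It is surjective, universally closed, and universal for maps to algebraic spaces, and each fiber over a $\CC$-point has exactly one closed point. The notion is stable under base change and \'etale local on $X$. A stack affine over $\cX$ has a good moduli space affine over $X$, which for a closed substack is a closed subspace. We also use two classical facts of invariant theory.

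\smallskip\noindent\emph{Luna's lemma} (\cite{Luna}; see \cite[Proposition 4.13]{AHR} for this form). Let $f:\cU\to\cV$ be an affine morphism of stacks with affine diagonal, and let $\cV\to V$ be a good moduli space. Suppose that $f$ is \'etale and stabilizer preserving at a closed point $u$, and that $f(u)$ is closed. Then the image of $u$ in the good moduli space of $\cU$ has an open neighborhood $N$, \'etale over $V$, such that $\cU|_N=\cV\times_VN$.

\smallskip\noindent\emph{Semistable reduction} (see \cite[Theorem A.8]{AHH}). If $\cW$ is a chart, $\xi\in\cW(F)$, and $\varphi(\xi)$ extends to an arc in $W$ centered at $\bar w$, then $\xi$ extends to an arc in $\cW$ centered at $w$.

\section{Proof of Theorem B}

\subsection*{\'Etale descent}

\begin{lem}\label{lem-descent}
Let $f:\cW\to\cX$ be a finite disjoint union of charts covering $\cX$, with good moduli space $W$. Suppose that whenever $\cZ\subseteq\cX$ is the closure of a $\CC$-point, $\cW_\cZ:=\cW\times_\cX\cZ$ is isomorphic over $\cZ$ to $\cZ\times I$ for a finite set $I$. Then $\cX$ has a good moduli space $X$, the map $W\to X$ is an \'etale cover, and $\cW=\cX\times_XW$.
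\end{lem}

\begin{proof}
The projections $p_1,p_2:\cR=\cW\times_\cX\cW\to\cW$ are affine and \'etale, so $\cR$ has an affine good moduli space $R$. Let $\rho\in\cR$ be a closed point, let $y$ be its image in $\cX$, and let $\cZ=\overline{\{y\}}$. Then $\rho$ is a point $(y,i_1,i_2)$ of the closed substack $\cR_\cZ=\cZ\times I\times I$. Hence $y$ is closed. The points $p_1(\rho)=(y,i_1)$ and $p_2(\rho)=(y,i_2)$ are therefore closed, have the same stabilizer as $\rho$, and together determine $\rho$.

By Luna's lemma, both maps $R\to W$ are \'etale and $\cR=\cW\times_WR$ for each of them. The map $R\to W\times W$ is unramified and injective on $\CC$-points, so it is a monomorphism. By base change, $R\times_WR$ is the good moduli space of $\cR\times_\cW\cR$. Thus the groupoid structure descends, and $R$ is an \'etale equivalence relation on $W$. Put $X=W/R$. The map $\cW\to X$ descends to $\cX$. The induced map $\cW\to\cX\times_XW$ is an isomorphism, since its pullback along $f$ is $\cR\to\cW\times_WR$. So $\cX\to X$ is a good moduli space.
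\end{proof}

We will not need the following consequence, but it is now immediate.

\begin{cor}[{\cite[Theorem B]{AS}}]\label{cor-AS}
Suppose that each closed point of $\cX$ has a chart which preserves closed points and their stabilizers, and that the closure of each $\CC$-point has a good moduli space. Then $\cX$ has a good moduli space.
\end{cor}

\begin{proof}
Cover $\cX$ by finitely many such charts. The good moduli space of the closure $\cZ$ of a $\CC$-point is $\Spec\CC$. By Luna's lemma, $\cW_\cZ=\cZ\times I$ with $I$ \'etale over $\CC$.
\end{proof}

\subsection*{General existence result}

\begin{prop}\label{prop-immersion}
Under the hypotheses of Theorem B, each of the charts $f:\cW\to\cX$ can be shrunk so that $j=(f,\varphi):\cW\to\cX\times W$ is a closed immersion.
\end{prop}

\begin{proof}
Let $x=f(w)$. The morphism $j$ is affine and quasi-finite. By Zariski's Main Theorem \cite[Th\'eor\`eme 16.5]{LMB}, it extends to a finite morphism $\bar j:\overline\cW\to\cX\times W$, where $\cW$ is open and dense in $\overline\cW$. Let $\partial=\overline\cW\smallsetminus\cW$.

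We claim that the fiber of $\partial$ over $\bar w$ is empty. If not, it contains a closed point $z$, whose image $x'\in\cX$ is closed because $\bar j$ is finite. Let $\cX^\circ$ be given by hypothesis (2) for $x,x'$. Choose an arc $v$ in $\overline\cW$ centered at $z$ with $v(\eta)\in f^{-1}(\cX^\circ)$, and let $h$ be its image in $\cX$. By semistable reduction, $v(\eta)$ extends to an arc $u$ in $\cW$ centered at $w$. Also, $h$ lifts to an arc $u'$ in $\cW_{x'}$ centered at $w_{x'}$. By hypothesis (2), $x'=x$, and $u'(\eta)$ and $v(\eta)$ are the same lift of $h(\eta)$ to $\cW$. Since $\overline\cW\to\cX$ is representable and separated, the lifts $u'$ and $v$ of $h$ coincide. So $z=u'(0)\in\cW$, a contradiction.

Pull back the closed set $\bar j(\partial)$ to $\cY\times W$, and let $Z\subseteq W$ be its image. Then $Z$ is closed and $\bar w\notin Z$. Every nonempty closed subset of $\cX$ meets the image of $\cY$, so $Z$ contains the image of every $\CC$-point of $\partial$. After shrinking $W$ to avoid $Z$, we have $\partial=\emptyset$, and $j$ is finite.

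A point of $\cW$ over $(x,\bar w)$ is closed, hence equal to $w$. As $f$ is \'etale and stabilizer preserving at $w$, the fiber of $j$ over $(x,\bar w)$ is $\Spec\CC$. By Nakayama's lemma, the support $S$ of the cokernel of $\cO_{\cX\times W}\to j_*\cO_\cW$ misses $(x,\bar w)$. The closed set $j^{-1}(S)$ thus misses $w$, so its image in $W$ is closed and misses $\bar w$. Shrink $W$ to avoid this image.
\end{proof}

\begin{proof}[Proof of Theorem B]
Shrink the charts as in Proposition \ref{prop-immersion}, and let $\cW$ be the disjoint union of finitely many of them which cover $\cX$. Then $\cW\to\cX\times W$ is a closed immersion.

Let $\cZ$ be the closure of a $\CC$-point $y$. Since $\cW_\cZ$ is \'etale over $\cZ$, it is reduced, and its finitely many points over $y$ are dense. It is therefore the disjoint union of its fibers over finitely many $\CC$-points of $W$. Each nonempty fiber is a closed substack of $\cZ$ which is \'etale over $\cZ$, so it equals $\cZ$. Lemma \ref{lem-descent} now gives a good moduli space $X=W/R$ with $\cW=\cX\times_XW$.

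By base change, $\cR\to\cW\times W$ is a closed immersion. Hence so is $R\to W\times W$, and $X$ is separated. Finally, $X$ is of finite type and $\cY\to X$ is surjective, so $X$ is proper.
\end{proof}

\section{Proof of Theorem A}

\subsection*{General facts}
Fix $k$ and $(g,n)$ as in Theorem A, and write $\cX^-\subseteq\cX\supseteq\cX^+$ for the three stacks. For $a=(a_2,\dots,a_{k+1})\in\bA^k$, let $E_a$ be the curve
$$y^2=x^{k+1}+a_2x^{k-1}+\dots+a_{k+1},$$
completed by one ($k$ even) or two ($k$ odd) smooth marked points at infinity. For $k=2,3,4$ these are the \emph{elliptic tails}, \emph{elliptic bridges} and \emph{Weierstrass tails} respectively. Only the \emph{atom} $E_0$ has an $A_k$-singularity. Either $E_a$ is irreducible of positive arithmetic genus, or $k=3$ and it consists of two smooth rational curves with intersection number two.

An isomorphism $E_a\to E_{a'}$ respecting the sets of marked points preserves the span of $1$ and $x$, since this is the space of functions with poles bounded by those of $x$. So it commutes with $y\mapsto-y$ and rescales $y$. As there is no $x^k$ term, the isomorphisms are exactly the maps
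\begin{equation}\label{eq-iso}
(x,y)\mapsto(\alpha x,\beta y),\qquad\text{where }\beta^2=\alpha^{k+1}\neq0\text{ and }a'_j=\alpha^ja_j\text{ for all }j.
\end{equation}

We recall the definition of the stacks \cite[\S2.1]{AFSW}. An \emph{elliptic chain} is a string of one or more elliptic bridges joined end to end at tacnodes. A \emph{Weierstrass chain} is defined in the same way, except that the last member is a Weierstrass tail. A pointed curve $(C,\{p_i\})$ \emph{contains} a tail or chain $E$ if there is a finite map $E\to C$ embedding the unmarked part of $E$ as an open subset of $C\smallsetminus\{p_i\}$. The attaching type records the singularities of $C$ at the images of the marked points of $E$, with the $p_i$ counted as $A_1$.

The curve $C$ lies in $\cX$ if $\omega_C(\sum p_i)$ is ample, its singularities are among $A_1,\dots,A_k$, and it contains nothing in the middle column below. It lies in $\cX^+$ if it also contains nothing in the last column. The stack $\cX^-$ is the locus in $\cX$ of curves without $A_k$-singularities.

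\begin{center}\small
\begin{tabular}{c|>{\raggedright\arraybackslash}p{6.2cm}|>{\raggedright\arraybackslash}p{4.7cm}}
$k$ & forbidden in $\cX$ & also forbidden in $\cX^+$\\ \hline
2 & nothing & $A_1$-attached elliptic tails\\
3 & $A_1$- or $A_3$-attached elliptic tails & $A_1/A_1$-attached elliptic chains\\
4 & $A_1$-, $A_3$- or $A_4$-attached elliptic tails; $A_1/A_1$-, $A_1/A_4$- or $A_4/A_4$-attached elliptic chains & $A_1$-attached Weierstrass chains
\end{tabular}
\end{center}

A subcurve $D\subseteq C$ is \emph{nodally attached} if it meets the rest of $C$ only at nodes. We mark $D$ at these nodes and at the $p_i$ lying on it. The forbidden subcurves of $D$ are then exactly those of $C$ supported on $D$. In particular, the connected components of $D$ are $A_k^-$-stable if $C$ is. A \emph{piece} of $C$ is a nodally attached subcurve isomorphic to some $E_a$.

The following is all that we quote about these stacks.

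\begin{thm}[{\cite[\S2.2, \S2.4, \S3]{AFSW}}]\label{thm-input}\leavevmode
\begin{enumerate}
\item $\cX$ and $\cX^\pm$ are smooth open substacks, of finite type, of the stack of all pointed curves.
\item Every closed point of $\cX$ is a union of $r\ge0$ nodally attached atoms and a complementary subcurve $K$, the \emph{core}, which may be empty or disconnected. The connected components of $K$ are $A_k^-$-stable and have no pieces.
\item Every closed point of $\cX$ has a chart $[U/G]$ in which the preimage of $\cX^+$ is the GIT semistable locus of a character of $G$.
\end{enumerate}
\end{thm}

The property in (3) is preserved by shrinking.

\begin{lem}\label{lem-attach}
Let $C$ be a union of nodally attached atoms and a complementary subcurve $K$ whose connected components are $A_k^-$-stable. Then $C$ is $A_k$-stable.
\end{lem}

\begin{proof}
Ampleness and the condition on singularities are clear, and no forbidden subcurve is supported on $K$. Suppose that a component $Y$ of a forbidden curve $E$ maps into an atom. Since $E$ has no $A_k$-singularity, only marked points of $E$ can map to the singular point of the atom. So $Y$ is smooth and rational. Then $E$ is not an elliptic tail, so $k=4$ and $Y$ is one half of a reducible bridge. It meets the other half with intersection number two, at unmarked points of $E$. But for $k=4$ an atom is irreducible and meets the rest of $C$ in at most one node.
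\end{proof}

\subsection*{Deforming the atoms}
Let $C$ be a closed point of $\cX$ with core $K$ and $r$ atoms, each identified with $E_0$. Put $G=\Aut(C)$ and $B=(\bA^k)^r$. For $b=(b_1,\dots,b_r)\in B$, let $C_b$ be obtained from $C$ by replacing the $i$th atom with $E_{b_i}$ for every $i$. Let $B^\circ\subseteq B$ be the locus where every $b_i$ is nonzero.

By \eqref{eq-iso}, the action of $G$ on $C$ extends to the family $(C_b)$, with $G$ acting linearly on $B$. Put $d=2$ for $k$ even and $d=1$ for $k$ odd. Let $\lambda_i:\GG_m\to G$ act on the $i$th atom by
$$\lambda_i(\tau)(x,y)=(\tau^dx,\tau^{d(k+1)/2}y),$$
and trivially on the rest of $C$. It has weights $2d,\dots,(k+1)d$ on the $i$th factor of $B$ and fixes the other factors. Conjugation by $G$ permutes the $\lambda_i$, so $\lambda=\prod_i\lambda_i$ is central. Under $\lambda$ every $C_b$ specializes to $C$, so $C_b\in\cX$. We obtain a morphism $[B/G]\to\cX$, which sends $B^\circ$ into $\cX^-$.

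\begin{lem}\label{lem-isom}
Let $C,C'$ be closed points of $\cX$. If $C_b\cong C'_{b'}$, then $C\cong C'$. Moreover, $\Isom(C_b,C_{b'})=\{\gamma\in G:\gamma b=b'\}$ for $b,b'\in B$.
\end{lem}

\begin{proof}
Two pieces of a curve which share a component are equal. Indeed, an irreducible piece is not a smooth rational curve, and either half of a reducible piece is the only component having intersection number two with the other half. As $K$ has no pieces, the $E_{b_i}$ are the only pieces of $C_b$. So an isomorphism $C_b\to C'_{b'}$ consists of an isomorphism of cores and of maps \eqref{eq-iso} between pieces, compatible at the marked points. The same data define an isomorphism $C\to C'$ carrying $b$ to $b'$, and conversely.
\end{proof}

\begin{lem}\label{lem-closed}
For $b\in B^\circ$, the curve $C_b$ is a closed point of $\cX^-$.
\end{lem}

\begin{proof}
A nontrivial specialization of $\CC$-points raises the dimension of the stabilizer. So it suffices to show that $\dim\Aut(D)=\dim\Aut(C_b)$ for each $D\in\cX^-(\CC)$ in the closure of $C_b$.

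For $k\le3$, all stabilizers in $\cX^-$ are finite. Indeed, a vector field on a curve with nodes and cusps lifts to the normalization and vanishes over the singular points. If it also vanishes at the marked points, then by ampleness it can be nonzero only on a rational component with a cusp and exactly one other special point. Such a component is either an $A_1$-attached elliptic tail or an entire curve of type $(2,0)$.

Let $k=4$, and take a family over a discrete valuation ring with generic fiber a base change of $C_b$ and special fiber $D$. The pieces of $C_b$ are attached at separating nodes, and these persist in $D$. To see this, embed the family locally in a smooth scheme of relative dimension two. The closures of the two sides of the node are divisors with no common component in the reduced curve $D$. Their intersection is thus finite and flat over the base, of degree one. Hence $D=K'\cup E'_1\cup\dots\cup E'_r$, where $K'$ and $E'_i$ are nodally attached, $A_4^-$-stable specializations of $K$ and $E_{b_i}$.

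Attaching atoms to $K'$ in place of the $E'_i$ gives a specialization of $C$, which lies in $\cX$ by Lemma \ref{lem-attach}. It is isomorphic to $C$ because $C$ is closed. So $\dim\Aut(K')=\dim\Aut(K)$.

The open substack $\SM_{2,1}(A_4^+)$ does not contain $E_{b_i}$, so it does not contain $E'_i$. Thus $E'_i$ contains an $A_1$-attached Weierstrass chain. Since $E_i'$ has genus two, the chain is a single Weierstrass tail, and by ampleness it is all of $E'_i$. So $E'_i\cong E_a$ for some $a\neq0$. By \eqref{eq-iso}, both $E'_i$ and $E_{b_i}$ have finite automorphism groups, and the lemma follows.
\end{proof}

\begin{lem}\label{lem-weights}
The space $T$ of first-order deformations of $C$ decomposes as a $G$-representation as $T=B\oplus T'$, where $B$ is embedded by the Kodaira--Spencer map of $(C_b)$, and every $\lambda_i$ has nonpositive weights on $T'$.
\end{lem}

\begin{proof}
Let $\cT$ be the sheaf of vector fields on $C$ vanishing at the marked points. There is an exact sequence
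$$0\to H^1(C,\cT)\to T\to\bigoplus_{p\text{ singular}}T^1_{C,p}\to0.$$
Since $1,x,\dots,x^{k-1}$ is a basis of $T^1$ for $y^2=x^{k+1}$, the space $B$ maps isomorphically to the sum of the $T^1_{C,p}$ over the $A_k$-singularities. Let $T'$ be the kernel of the projection from $T$ to this sum.

The sheaf $\cT$ is the direct sum of the corresponding sheaves on the core and on the atoms. So the only nonzero weights of $\lambda_i$ on $T'$ come from the nodes on the $i$th atom and from $H^1$ of that atom. Each branch of the atom has a coordinate $s$ with $x=s^d$, on which $\lambda_i$ acts by $s\mapsto\tau s$. The tangent line at $s=\infty$ has weight $-1$. Hence so does $T^1$ of a node there, which is the tensor product of the tangent lines of its two branches.

To compute $H^1$, cover the atom by the complement of its singular point and the complement of its points at infinity. The \v Cech $1$-cochains are spanned by the vector fields $s^{m+1}\partial_s$, $m\in\ZZ$, on each branch, and these have weight $-m$. Those with $m\le0$ are regular and vanish at infinity, so they are coboundaries.
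\end{proof}

\begin{prop}\label{prop-rescale}
Let $f:\cW=[U/G]\to\cX$ be a chart at $C$. After shrinking it, the following hold.
\begin{enumerate}
\item There is a $G$-equivariant closed immersion $\iota:B\to U$ such that the composition $[B/G]\to\cW\to\cX$ is given by the family $(C_b)$.
\item There is a dense open substack $\cX_C\subseteq\cX$ such that, for every arc $u$ in $\cW$ centered at $w$ with $fu(\eta)\in\cX_C$, the point $u(\eta)$ also extends to an arc in $\cW$ centered in $\iota(B^\circ)$.
\end{enumerate}
\end{prop}

\begin{proof}
The scheme $U$ is smooth and $T_wU=T$. An equivariant splitting of $\mathfrak m_w\to\mathfrak m_w/\mathfrak m_w^2$ gives an equivariant map $U\to T$ which sends $w$ to $0$ and is \'etale at $w$. By Luna's lemma, we may shrink the chart so that this map is \'etale and
\begin{equation}\label{eq-linear}
U=T\times_{T\git G}W.
\end{equation}

(1) In a smooth affine $\GG_m$-scheme, the points which tend to a given fixed point as $\tau\to0$ form a closed subscheme, its attracting cell. This cell is equivariantly isomorphic to the positive-weight part of the tangent space \cite{BB}. By the graded Nakayama lemma, an equivariant map which is an isomorphism on these parts of the tangent spaces is an isomorphism on cells. For the action of $\lambda$, the cell of $0\in B$ is $B$. By Lemma \ref{lem-weights} and \eqref{eq-linear}, the cell of $w\in U$ is $B\times\{\bar w\}$.

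The scheme $P=B\times_\cX U$ is smooth and affine. It has a diagonal $G$-action fixing $e=(0,w,\mathrm{id}_C)$, and there is an exact sequence
$$0\to\Lie G\to T_eP\to B\times_TT_wU=B\to0.$$
As $\lambda$ is central, it acts trivially on $\Lie G$. So the cell of $e$, which is $G$-invariant, projects isomorphically onto both $B$ and $B\times\{\bar w\}$. This gives $\iota$. Since $B^\circ$ is the locus fixed by no $\lambda_i$, equivariance gives $\iota(B^\circ)=B^\circ\times\{\bar w\}$.

(2) The locus in $U$ whose image in $T$ lies outside $B^\circ\times T'$ is invariant, closed and nowhere dense. Let $\cX_C$ be the complement of the closure of its image in $\cX$. It is dense because $f$ is \'etale.

Lift $u$ to $U$, and write its image in $T(O)$ as $(b_1,\dots,b_r,c)$ with $c\in T'(O)$. All coordinates have positive valuation, and each $b_i=(b_{i,2},\dots,b_{i,k+1})$ is nonzero. Put
$$e_i=\min_j\frac{\val(b_{i,j})}{dj}>0,\qquad\gamma=\prod_i\lambda_i(t^{-e_i})\in G(F).$$
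Each $\gamma b_i$ is then integral with nonzero reduction. By Lemma \ref{lem-weights}, $\gamma c$ is integral with reduction zero. The image in $W$ is unchanged by $\gamma$. By \eqref{eq-linear}, $\gamma u(\eta)$ extends to an arc in $U$ centered in $B^\circ\times\{\bar w\}$.
\end{proof}

\subsection*{Existence}

\begin{proof}[Proof of Theorem A]
By induction on $k$, we may assume that $\SM_{g',n'}(A_k^-)$ has a proper good moduli space for every $(g',n')$ allowed in the theorem. For $k=2$ this is the coarse moduli space of stable curves. We verify the hypotheses of Theorem B for $\cX$, using the charts of Theorem \ref{thm-input}(3), shrunk as in Proposition \ref{prop-rescale}.

\emph{Hypothesis \textup{(1)}.} For a closed point of $\cX$, record the number of atoms, the types $(g_j,n_j)$ of the connected components of the core, and how all their marked points are glued or labeled. There are finitely many possibilities, since each part contributes positively to $\deg\omega_C(\sum p_i)=2g-2+n$. No $(g_j,n_j)$ equals $(2,0)$. For each possibility, attaching atoms defines a morphism $\prod_j\SM_{g_j,n_j}(A_k^-)\to\cX$ by Lemma \ref{lem-attach}. Its source is universally closed, because each factor has a proper good moduli space. Let $\cY$ be the disjoint union of these products.

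\emph{Hypothesis \textup{(2)}.} Let $C,C'$ be closed points with charts $f,f'$, and put $\cX^\circ=\cX_C\cap\cX_{C'}$. The required conclusion involves only the generic points of $u$ and $u'$. By Proposition \ref{prop-rescale}, we may therefore replace them by arcs centered at points $\iota(b)$ and $\iota'(b')$, with all $b_i$ and $b'_i$ nonzero. Then $fu$ and $f'u'$ are arcs in $\cX^-$ with isomorphic generic points. The good moduli space $X^-$ of $\cX^-$ is separated, so they induce the same arc in $X^-$. Their centers $C_b$ and $C'_{b'}$ are closed in $\cX^-$ by Lemma \ref{lem-closed}, and hence isomorphic.

By Lemma \ref{lem-isom}, $C=C'$, the arcs $u$ and $u'$ are centered at the same point $z$ of $\cW$, and $f$ is stabilizer preserving at $z$. The point $z$ is closed in $f^{-1}(\cX^-)$, as it lies over a closed point. Luna's lemma for $f^{-1}(\cX^-)\to\cX^-$ gives an open neighborhood
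$$\cN=\cX^-\times_{X^-}N$$
of $z$, with $N\to X^-$ \'etale. Both arcs lie in $\cN$. Their images in $N$ have the same center and lift the same arc of $X^-$, so they are equal. Hence $\theta$ lifts to $\cN\subseteq\cW$, as required.

Theorem B now gives a proper good moduli space $\cX\to X$ and an \'etale cover $W\to X$ such that $\cX\times_XW$ is a finite disjoint union of shrunken charts. By Theorem \ref{thm-input}(3), $\cX^+\times_XW$ has a good moduli space $W^+$ projective over $W$, namely the GIT quotient. The two pullbacks of $W^+$ to $W\times_XW$ are good moduli spaces of the same stack. They are therefore canonically isomorphic, and the cocycle condition holds for the same reason. By \'etale descent, $W^+$ comes from an algebraic space $X^+$ proper over $X$, and $X^+$ is a good moduli space for $\cX^+$. This completes the induction.
\end{proof}

\appendix
\section{}

Two examples adapted from \cite[Appendix A]{AS} show that both hypotheses of Theorem B are needed for the existence of a good moduli space, and not only for its properness.

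\subsection*{Failure of condition (1)}
\begin{example}
Let $\cX=[(\bA^2\smallsetminus0)/\GG_m]$, with weights $0$ and $1$ on the coordinates $x$ and $y$. The open substacks $\{x\ne0\}$ and $\{y\neq0\}$ provide charts at all closed points. Condition (2) holds, since the charts are open immersions and the function $x$ separates closed points. If $\cX$ had a good moduli space, Luna's lemma applied to $\{y\neq0\}$ at $(0,1)$ would show that $(x,1)$ is closed in $\cX$ for general $x$. But this point specializes to $(x,0)$.
\end{example}

\subsection*{Failure of condition (2)}
\begin{example}
Let $\cX$ be the stack quotient of the projective line with doubled origin by the involution which exchanges the origins and fixes everything else. The map $\PP^1\to\cX$ is surjective, so condition (1) holds. The center of an arc is determined by its generic point. However, the nontrivial automorphism of the generic point does not lift to the chart $\bA^1\to\cX$ at the origin. This chart is thus stabilizer preserving at the origin but on no neighborhood of it. By Luna's lemma, $\cX$ has no good moduli space.
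\end{example}

\end{document}
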